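# A nearest-neighbour proof of the Cartwright–Chan theorem on symmetric Barvinok rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cartwright and Chan proved that the largest finite symmetric Barvinok rank of an $n\times n$ matrix is $\max\{n,\lfloor n^2/4\rfloor\}$. We prove this by writing down the decomposition. Once the indices are ordered along a nearest-neighbour path, there is one summand for each pair of indices of opposite parity, and it is read off from a row of the normalized matrix. We also give a short direct proof of their companion theorem that the largest star tree rank is $n-2$. Neither proof uses induction or any outside result.

## 1. The theorem and earlier work

Let $M$ be a real symmetric $n\times n$ matrix. A vector $v\in\mathbb R^n$ *dominates* $M$ if $v_a+v_b\ge M_{ab}$ for all $a,b$. It *attains* the entry $(a,b)$ if $v_a+v_b=M_{ab}$.

The *symmetric Barvinok rank* of $M$, also called its tropical completely positive rank, is the least number of dominating vectors that together attain every entry. Equivalently, it is the least $r$ for which one can write
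$$M_{ab}=\min_{1\le t\le r}\,\bigl(v^{(t)}_a+v^{(t)}_b\bigr)\qquad\text{for all }a,b.$$
The rank is infinite if there is no such $r$.

The main theorem of [2] is the following. It is Theorem 6, with Proposition 3, in the 2009 preprint, and Theorem 4, with Proposition 2, in the journal version.

**Theorem 1 (Cartwright–Chan).** *The symmetric Barvinok rank of $M$ is finite if and only if*
$$M_{aa}+M_{bb}\le 2M_{ab}\qquad\text{for all }a,b. \tag{1}$$
*In that case it is at most $\max\{n,\lfloor n^2/4\rfloor\}$. This bound is sharp for every $n$.*

### Earlier work

The upper bound is a weighted form of the Erdős–Goodman–Pósa theorem on covering a graph by edges and triangles [5]. It is also the tropical analogue of the Drew–Johnson–Loewy conjecture [4].

The proof in [2] deletes the two indices of a smallest off-diagonal entry and inducts from $n-2$ to $n$. Because the bound $\lfloor n^2/4\rfloor$ fails for $n=2,3$, the inductive lemma must allow one incorrect diagonal entry. The induction starts from explicit decompositions for $n=2$ and $n=3$. Each step makes three relabellings and adds summands of three forms. Sharpness is deduced from a description of the rank of $0/1$ matrices by clique covers.

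The later papers [1, 3, 10] quote the theorem from [2], and Dolžan and Oblak [3] use it to obtain bounds that depend on the zero pattern. Mohindru [7] and Shitov [9] proved the same bound in the max–min setting. Mohindru and Pereira [8] proved it over totally ordered normal inclines. I have not had access to the texts of [7, 9], so the detailed comparison here is with [2].

### What is new

The statements are due to Cartwright and Chan. The contribution of this note is the two proofs.

* For Theorem 1, one ordering of the indices and one formula give $\lfloor n^2/4\rfloor$ vectors, for all $n$ at once. They attain every entry except possibly $(1,1)$. For $n\ge4$, swapping two coordinates of one vector supplies that entry. This replaces the induction, its modified hypothesis and its initial decompositions.
* For star tree rank (Theorem 2), one extremal choice exhibits $n-2$ distinct summands. This replaces the induction and recolouring argument of [2].

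From [2] I keep the normalization of the diagonal, the use of vectors with at most three relevant coordinates, and the extremal examples. The new idea for Theorem 1 is to use a *path*, so that any two consecutive indices can share a summand with any later index. The dimension formulas and the classifications of small matrices in [2] are separate results and are not treated here.

## 2. Proof of Theorem 1

If a dominating vector $v$ attains $(a,b)$, then $2M_{ab}=2v_a+2v_b\ge M_{aa}+M_{bb}$. So finite rank implies (1).

### The upper bound

Assume (1). Subtracting $(M_{aa}+M_{bb})/2$ from each $M_{ab}$ preserves the rank, since we can subtract $M_{aa}/2$ from each $v_a$. So we may assume that $M$ is nonnegative with zero diagonal. Fix a number $C$ larger than all its entries.

Number the indices by starting anywhere and always moving to a nearest unvisited index, with $M$ as the distance. Then
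$$M_{i-1,i}\le M_{i-1,k}\qquad(2\le i<k\le n). \tag{2}$$

> For each of the $\lfloor n/2\rfloor\lceil n/2\rceil=\lfloor n^2/4\rfloor$ pairs $i<k$ of opposite parity, let $v^{ik}$ be row $k$ of $M$, with every coordinate outside $\{i-1,i,k\}$ replaced by $C$.

When $i=1$, the index $i-1$ is simply absent.

*Each $v=v^{ik}$ dominates $M$.* Since $v\ge0$, the inequality $v_a+v_b\ge M_{ab}$ is clear if $a=b$ or if either coordinate is $C$. Since $v_k=0$, it is an equality at $(i-1,k)$, $(i,k)$ and $(k,k)$. The only other pair is $(i-1,i)$, and there (2) gives
$$v_{i-1}+v_i\ge M_{i-1,k}\ge M_{i-1,i}.$$

*Every entry other than $(1,1)$ is attained.* An entry $(j,k)$ with $j<k$ is attained by $v^{jk}$ if $k-j$ is odd, and by $v^{j+1,k}$ if $k-j$ is even. An entry $(k,k)$ with $k\ge2$ is attained by $v^{k-1,k}$.

*The entry $(1,1)$.* If $n\ge4$, replace
$$v^{14}=(M_{14},C,C,0,C,\dots,C)\qquad\text{by}\qquad(0,C,C,M_{14},C,\dots,C).$$
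The new vector dominates $M$ and attains $(1,1)$ and $(1,4)$, while $(4,4)$ is still attained by $v^{34}$. If $n\le3$, add the vector $(0,C,\dots,C)$ instead, for a total of $\lfloor n^2/4\rfloor+1=n$ vectors. This proves the upper bound.

### Sharpness

Let $M$ be a symmetric $0/1$ matrix with zero diagonal, so that (1) holds. A dominating vector $v$ is nonnegative. Hence it attains a zero entry $(a,b)$ only if $v_a=v_b=0$.

If all off-diagonal entries are $1$, then $v$ has at most one zero coordinate. The diagonal therefore requires $n$ vectors.

If $M_{ab}=1$ exactly when $a$ and $b$ are distinct and of the same parity, then $v$ vanishes at no more than one odd index and one even index. The $\lfloor n^2/4\rfloor$ pairs of opposite parity therefore require $\lfloor n^2/4\rfloor$ vectors. ∎

## 3. An example and two remarks

Nothing in this section is needed for the proofs.

For $n=5$, after normalizing and ordering, the six vectors are the rows of this table. The third row is the swapped one.

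$$
\begin{array}{c|ccccc}
(i,k)&1&2&3&4&5\\ \hline
(1,2)&M_{12}&0&C&C&C\\
(2,3)&M_{13}&M_{23}&0&C&C\\
(1,4)&0&C&C&M_{14}&C\\
(3,4)&C&M_{24}&M_{34}&0&C\\
(2,5)&M_{15}&M_{25}&C&C&0\\
(4,5)&C&C&M_{35}&M_{45}&0
\end{array}
$$

**A fixed pattern.** For every $n$, the shape of this table depends only on $n$, and each entry above the diagonal of $M$ is copied into it exactly once. Apart from normalizing and choosing $C$, the only computation is the ordering, which takes $O(n^2)$ comparisons.

**Other semirings.** After normalization, the proof uses no subtraction. Consider a totally ordered commutative semiring in which addition is maximum, $\mathbf 0$ is least and $\mathbf 1$ is greatest. In such a semiring $xy\le x$. Let $A$ be symmetric with diagonal entries $\mathbf 1$.

Order the indices greedily so that $A_{i-1,i}\ge A_{i-1,k}$ for $2\le i<k$, and use $\mathbf 0$ in place of $C$. The one nontrivial inequality in Section 2 becomes
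$$A_{i-1,k}A_{ik}\le A_{i-1,k}\le A_{i-1,i}.$$
The same construction therefore writes $A$ as a sum of at most $\max\{n,\lfloor n^2/4\rfloor\}$ matrices $vv^T$.

By [8, Theorem 2.1], every completely positive matrix over a normal incline has the form $DAD$, where $D$ is diagonal and $A$ is symmetric with diagonal entries $\mathbf 1$. Replacing each $v$ by $Dv$ recovers the bound of [8] for totally ordered normal inclines, which include the max–min semirings.

## 4. Star tree rank

A *dissimilarity matrix* $D$ is a real symmetric matrix with its diagonal omitted. Define domination and attainment as before, using only pairs $a\ne b$. The *star tree rank* of $D$ is the least number of dominating vectors that together attain every entry.

**Theorem 2 (Cartwright–Chan; Theorem 10 in the preprint of [2]).** *For $n\ge3$, every $n\times n$ dissimilarity matrix has star tree rank at most $n-2$. Equality holds for $D_{ab}=\min\{a,b\}$.*

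**Proof.** The upper bound uses the vectors of [2]. Take one vector that solves
$$v_1+v_2=D_{12},\qquad v_1+v_3=D_{13},\qquad v_2+v_3=D_{23}$$
and has all other coordinates equal to $C$. For each $k\ge4$, take the vector with $v_k=-C$ and $v_j=D_{jk}+C$ for $j\ne k$. For large $C$, these $n-2$ vectors dominate $D$ and attain every entry.

Now take any decomposition of $D_{ab}=\min\{a,b\}$, and colour each pair $ab$ by a vector that attains it. For every $m$:

$$\text{if } a,a'<m\le b,b' \text{ and } ab,\ a'b' \text{ have the same colour, then } a=a' \text{ or } b=b'. \tag{3}$$

Otherwise the common colour $v$ would satisfy
$$a+a'=(v_a+v_{a'})+(v_b+v_{b'})\ge\min\{a,a'\}+\min\{b,b'\}>a+a'.$$

For $1\le i<m\le n$, call $(i,m)$ *good* if the $n-m$ pairs $ij$ with $j>m$ have distinct colours. The pair $(1,n)$ is good. Choose a good $(i,m)$ with $m$ least and, subject to that, $i$ greatest.

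Let $h<m$ with $h\ne i$. If $h=m-1$, then $(h,m)$ is not good. If $h<m-1$, then $(h,m-1)$ is not good. In either case, two different pairs $hb$ and $hb'$ with $b,b'\ge m$ share a colour $c_h$.

By (3), any pair $aj$ of colour $c_h$ with $a<m\le j$ has $a=h$, because $j$ differs from at least one of $b,b'$. So the $m-2$ colours $c_h$ differ from one another and from the $n-m$ colours of the pairs $ij$ with $j>m$. There are therefore at least $n-2$ colours. ∎

The observation that a repeated colour is tied to one vertex is familiar from colourings of the Kneser graph $KG(n,2)$. Kaiser and Stehlík [6] show that a closely related subgraph of $KG(n,2)$ is $(n-2)$-chromatic and edge-critical.
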